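\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\Inv}{\operatorname{Inv}}
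\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Global generation of Virasoro conformal blocks]{Global generation
of Virasoro conformal blocks and base point freeness of their
difference divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple modules over the Virasoro minimal model $\Vir_{2k+1,2}$ define
vector bundles of conformal blocks on the moduli space $\Mb_{0,n}$ of
stable pointed rational curves. We prove that these bundles are
globally generated, for every $k$ and every choice of modules.

We also prove that, for weights with even sum, the bundle for $k$ is a
subbundle of the bundle for $k+1$. The difference of their first Chern
classes is therefore base point free. Choi had shown that these
differences are F-nef, and had left their nefness open.

Both results come from an explicit model. The bundles for all $k$ lie
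in a single bundle, spanned by products of logarithmic forms indexed by
perfect matchings. They are generated there by the columns of the Gram
matrix of the Brauer algebra with parameter $3-2k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$ be an integer and let $\Vir_{2k+1,2}$ be the simple
Virasoro vertex operator algebra over $\C$ of central charge
$-2(k-1)(6k-1)/(2k+1)$. Its simple modules are the modules $W_\lambda$,
$0\leq\lambda\leq 2k-1$, of conformal weight
\begin{equation}\label{e:h}
  h_\lambda=-\frac{\lambda(2k-1-\lambda)}{2(2k+1)} ,
\end{equation}
subject to the identifications $W_\lambda\simeq W_{2k-1-\lambda}$
\cite{Wang}. Our $W_\lambda$ is the module $W_{\lambda+1}$ of
\cite{Choi}. Further notation is collected in Section \ref{s:notation}.

\subsection{Conformal blocks and their sections}

A tuple $\vl=(\lambda_1,\dots,\lambda_n)$ of such weights defines a
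vector bundle of coinvariants $\V_k(\vl)$ on $\Mb_{0,n}$
\cite{NT,DGT1,DGT2}. Its dual $\V_k^*(\vl)$ is the bundle of conformal
blocks, and we set $D_k(\vl)=c_1(\V^*_k(\vl))$.

For affine Lie algebras, Fakhruddin \cite{Fak} proved that the bundles
of coinvariants on $\Mb_{0,n}$ are quotients of constant bundles. They
have since been a main source of morphisms from $\Mb_{0,n}$ to
projective varieties. Damiolini and Gibney \cite{DG} extended this to
vertex operator algebras generated in degree one, and Chakravarty and
Liu \cite{CL} have given criteria which allow generators of higher
degree.

These results concern coinvariants. Choi \cite{Choi} discovered that
for $\Vir_{2k+1,2}$ the positivity lies on the other side: on
$\Mb_{0,4}$, if $\V_k^*(\vl)$ has rank $m$ then it has degree
$\binom{m}{2}$. He showed that $D_k(\vl)$ is always F-nef, i.e.,
non-negative on the one dimensional boundary strata, and that it is nef
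when $k\leq 8$ or when $k$ is large compared with $\vl$. His arguments
are numerical. The definition of $\V_k^*(\vl)$ does not provide any
global sections, and our first result is that there are nevertheless
enough of them.

\begin{theorem}\label{t:gg}
  For all $k$, $n$ and $\vl$, the bundle $\V^*_k(\vl)$ on $\Mb_{0,n}$
  is globally generated. In particular, $D_k(\vl)$ is base point free.
\end{theorem}

Thus each of these bundles is pulled back from a Grassmannian, and all
Schur polynomials in its Chern classes are nef. Choi reduced nefness in
any genus to nefness in genus zero \cite[\S3.1]{Choi}, using
\cite{GKM}. So, as a by-product, the conformal block divisors of
$\Vir_{2k+1,2}$ are nef on every $\Mb_{g,n}$.

\subsection{Varying the minimal model}

When the divisors $D_k(\vl)$ of \cite{Choi} were shown to be nef, they
turned out to be zero, ample, or pulled back from ample divisors by
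forgetful maps. To reach other faces of the nef cone, Choi considered
the differences $D_{k+1}(\vl)-D_k(\vl)$. He proved that they are F-nef
when $\sum\lambda_i$ is even and all $\lambda_i\leq k-1$
\cite[Theorem 1.3(1)]{Choi}, and left open whether they are nef. We
settle this in a stronger form.

\begin{theorem}\label{t:nested}
  Suppose that $0\leq\lambda_i\leq 2k-1$ for all $i$ and that
  $\sum\lambda_i$ is even. Then $\V^*_k(\vl)$ is isomorphic to a
  subbundle of $\V^*_{k+1}(\vl)$. The quotient is a globally generated
  vector bundle, so $D_{k+1}(\vl)-D_k(\vl)$ is base point free.
\end{theorem}

The two vertex operator algebras have different central charges, and
the inclusion need not respect the natural connections. The differences
can contract boundary curves, see Example \ref{e:eight}. For odd sums
see Remark \ref{r:odd}.

\subsection{The generating sections}

Both theorems reduce to the case of an even number $M\geq4$ of points,
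all of weight $1$. We write $\vec 1$ for this tuple. Place the points at
$z_1,\dots,z_{M-1}$ and $z_M=\infty$, and let $y_1,\dots,y_{M-1}$ be
auxiliary variables. Let $\Pi$ be the set of perfect matchings of
$[M]=\{1,\dots,M\}$. For $\pi\in\Pi$ put
\begin{equation}\label{e:phi}
  \varphi_\pi=\prod_{\{a,b\}\in\pi,\ a<b<M}\frac{y_a-y_b}{z_a-z_b}.
\end{equation}
If $y$ is viewed as a tangent vector at $z$, this is a product of the
forms $\dlog(z_a-z_b)$. The linear relations among the $\varphi_\pi$,
as polynomials in $y$, depend only on the point of $M_{0,M}$ defined by
$z$. Let $\EE$ be the quotient of $\C[\Pi]\otimes\OO_{\Mb_{0,M}}$ by
the saturated subsheaf of all such relations. It does not depend on
$k$. Let $c(\pi,\pi')$ be the number of cycles in the union of two
matchings.

\begin{theorem}\label{t:model}
  The sheaf $\EE$ is locally free. The sections
  \[
    \sum_{\pi\in\Pi}(3-2k)^{c(\pi,\pi')}\,\varphi_\pi,\qquad \pi'\in\Pi,
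  \]
  generate a subbundle $\CC_k$ of $\EE$ isomorphic to $\V_k^*(\vec1)$,
  and $\CC_k\subset\CC_{k+1}$.
\end{theorem}

\subsection{Methods of proof}

The form of these sections comes from the level-rank duality between
$\Vir_{2k+1,2}$ and the Lie superalgebra $\mathfrak{osp}(1|2k-2)$ at
level one, found in the physics literature \cite{FGK,CGK}; see also
\cite{NO}. The two theories have the same fusion rules and opposite
conformal weights. This suggests that the conformal blocks of the first
are the coinvariants of the second. We use no theorem about
superalgebras: their invariant theory is replaced by Brauer diagrams
with loop value $3-2k$.

We first check that $\CC_k$ is preserved by the
Knizhnik--Zamolodchikov (KZ) connection of $\mathfrak{sl}_2$ with
parameter $k+\frac12$. Its rank is bounded above by comparing two
computations of the local monodromy at one maximally degenerate curve.
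It is bounded below, at every maximally degenerate curve, by a
triangular family of sections indexed by the terms in the fusion rules.
The bounds agree, and the connection carries this information to all
the other strata. (Finding enough boundary contributions and then
counting ranks is also how the nearby cycles of KZ systems are
determined in \cite{BFM}.)

To identify $\CC_k$ we use the reduction $y=z$ from the KZ equations to
the Belavin--Polyakov--Zamolodchikov (BPZ) equations, which is due to
Furlan, Ganchev, Paunov and Petkova \cite{FGPP}. We give a direct proof
of the case that we need. The identification extends over the boundary
by a comparison of residues, the method used for Chern classes in
\cite{Fak}.

\subsection{Organisation of the paper}

Section \ref{s:prelim} recalls what we need about the boundary of
$\Mb_{0,M}$ and about Virasoro conformal blocks. Section \ref{s:brauer}
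contains the computations with Brauer diagrams. In Section
\ref{s:bundle} we prove that $\CC_k$ is a subbundle of $\EE$, and in
Section \ref{s:compare} we complete the proof of Theorem \ref{t:model}.
Theorems \ref{t:gg} and \ref{t:nested} are deduced in Section
\ref{s:general}. Section \ref{s:examples} gives examples and states
what remains open.

\subsection{Notation}\label{s:notation}

We set
\[
  r=2k+1,\qquad \ell=2k-1,\qquad \kappa=r/2,\qquad \delta=2-\ell,
\]
and write $z_{ij}=z_i-z_j$ and $y_{ij}=y_i-y_j$. A subbundle is a
subsheaf with locally free quotient.

A triple $(a,b,c)$ of non-negative integers is \emph{classical} if it
has even sum and satisfies the triangle inequalities. It is
\emph{admissible} if moreover $a+b+c\leq2\ell$. A \emph{tree} is a
trivalent tree with leaves $1,\dots,M$, rooted at the leaf $M$. For an
edge $e$, $I_e\subset[M-1]$ is the set of leaves below $e$. A
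\emph{labelling} $\mu$ assigns an integer $\mu_e$ to each edge, with
$\mu_e=1$ on the edges containing a leaf. It is classical (resp.\
admissible) if it is so at every vertex.

\section{Preliminaries}\label{s:prelim}

From here until the end of Section \ref{s:compare}, $M\geq4$ is even
and all weights are equal to $1$. We write $\Mb=\Mb_{0,M}$.

\subsection{Coordinates at the boundary}\label{s:coords}

Let $Y^\circ$ be the space of tuples $(z_1,\dots,z_{M-1})$ of distinct
complex numbers modulo translation. It is a $\mathbb G_m$-torsor over
$M_{0,M}$. It extends to the torsor $p:Y\to\Mb$ of nonzero tangent
vectors at the last marked point. The boundary divisors $\Delta_I$ of
$\Mb$, and of $Y$, are indexed by the subsets $I\subset[M-1]$ with
$2\leq|I|\leq M-2$. The function $z_{ij}$ on $Y$ has divisor
$\sum_{I\ni i,j}\Delta_I$. By a \emph{logarithmic connection} on a
sheaf on $\Mb$ we mean a flat $\mathbb G_m$-invariant connection on its
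pullback to $Y$, with logarithmic poles along the boundary.

The zero dimensional strata $x_\tau\in\Mb$ correspond to trees $\tau$.
For each vertex $v$ of $\tau$ choose a leaf in each of the two branches
below $v$, say $a$ and $b$, and put $\zeta_v=z_{ab}$. The ratios
$\zeta_v/\zeta_{v'}$, with $v'$ immediately above $v$, are local
coordinates at $x_\tau$. If $v$ is the lowest vertex above both $i$ and
$j$, then
\begin{equation}\label{e:zeta}
  z_{ij}=\pm\zeta_v+(\text{an integral combination of the }\zeta_u
  \text{ with $u$ below $v$}).
\end{equation}

\begin{lemma}\label{l:free}
  A coherent sheaf on $\Mb$ which has a logarithmic connection, and is
  locally free near every $x_\tau$, is locally free.
\end{lemma}

\begin{proof}
  Vector fields on an open stratum lift locally to logarithmic vector
  fields on $Y$. So the restriction of the sheaf to this stratum
  locally admits a connection, and its fibres have constant dimension.
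  Every open stratum has some $x_\tau$ in its closure. Hence the fibre
  dimension is constant on $\Mb$.
\end{proof}

\subsubsection{}\label{s:paths}
The \emph{comb} is the tree whose edges cut off the sets $[i]$. Its
classical labellings are the \emph{paths}
$(\mu_1,\dots,\mu_{M-1})$ in $\Z_{\geq0}$ with steps $\pm1$ and
$\mu_1=\mu_{M-1}=1$. A path is admissible if it stays in $[0,\ell]$.
The \emph{step values} of a path are the integers
\[
  x_i=\begin{cases}\mu_{i-1}&\text{if }\mu_i=\mu_{i-1}+1,\\
    \ell-\mu_{i-1}&\text{if }\mu_i=\mu_{i-1}-1,\end{cases}
  \qquad 2\leq i\leq M-1.
\]
By \eqref{e:h}, $x_i/r=h_{\mu_i}-h_{\mu_{i-1}}-h_1$. Since $r=\ell+2$
is odd,
\begin{equation}\label{e:nonres}
  \mu,\ \ \ell-\mu,\ \ -1\quad\text{are pairwise incongruent modulo $r$
  when }0\leq\mu\leq\ell .
\end{equation}
In particular, if a path has the same step values modulo $r$ as an
admissible path, then the two paths are equal.

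Normalise $z_1=0$ and consider the region
$0<|z_2|\ll\dots\ll|z_{M-1}|$. Rotating $z_i$ about the origin gives
commuting monodromy operators $m_2,\dots,m_{M-1}$ on any local system
on $Y^\circ$. For a flat connection
$d-\sum_{i<j}A_{ij}\dlog z_{ij}$ with constant coefficients
$A_{ij}=A_{ji}$, the joint spectrum of the $m_i$, with multiplicities,
is that of the commuting operators
$\exp(2\pi\sqrt{-1}\sum_{j<i}A_{ji})$.

\subsection{Virasoro conformal blocks}\label{s:vir}

We use the following standard facts. For the construction,
factorisation and sewing see \cite{NT,DGT1,DGT2}, for the residues see
\cite{DGT3}, and for the fusion rules see \cite{Wang}.
\begin{enumerate}
\item[(V1)] Points of weight $0$ may be forgotten. The restriction of
  $\V_k^*(\vl)$ to a boundary divisor is the direct sum, over the simple
  modules placed at the node, of external products of bundles of
  conformal blocks. If $a+b+c$ is even, then $\V_k^*(a,b,c)$ has rank
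  one when $(a,b,c)$ is admissible and is zero otherwise.
\item[(V2)] The coordinate $z$ on the line determines a logarithmic
  connection on $\V_k^*(\vec1)$. Its residue along $\Delta_I$ acts by
  $-(h_\mu-|I|h_1)$ on the summand with $W_\mu$ at the node.
\item[(V3)] The tensor product of the highest weight vectors defines a
  global section $s$ of $\V_k(\vec1)$. For a flat section $\beta$ of
  $\V^*_k(\vec1)$ on $Y^\circ$, the function $F=\beta(s)$ is
  homogeneous of degree $(2-M)h_1$. It satisfies the BPZ equations
  \cite{BPZ}
  \begin{equation}\label{e:BPZ}
    \kappa\,\partial_i^2F=\sum_{j\neq i}\Bigl(\frac{\partial_j}{z_{ij}}
    +\frac{h_1}{z_{ij}^2}\Bigr)F,\qquad 1\leq i\leq M-1 ,
  \end{equation}
  where $\partial_i=\partial/\partial z_i$ and $j$ runs over $[M-1]$.
\end{enumerate}
Every simple module is $W_\mu$ for exactly one $\mu\in[0,\ell]$ of a
given parity. We always use the representative with
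$\mu\equiv|I|\bmod2$ at the node of $\Delta_I$. Different such $\mu$
have different $h_\mu$. By (V1), the rank $N$ of $\V_k^*(\vec1)$ is the
number of admissible labellings of any tree.

\begin{lemma}\label{l:cyclic}
  Outside a subset of codimension two in the boundary of $Y$, the
  bundle $p^*\V_k(\vec1)$ is generated by $s$ and its iterated
  derivatives along logarithmic vector fields.
\end{lemma}

\begin{proof}
  Work near a curve with at most one node, so that every component
  contains a marked point, and choose formal coordinates $t_i$ at the
  marked points. The coinvariants are a quotient of
  $W_1^{\otimes M}\otimes\OO$. Recall the definition of the connection
  \cite{DGT1}. Any tuple of formal vector fields at the marked points
  defines, by the Kodaira--Spencer map, a logarithmic vector field
  $\xi$ on the base. On constant sections, $\nabla_\xi$ is the Virasoro
  action of this tuple, up to a scalar function and to the action of
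  vector fields in $t_i\OO[[t_i]]\partial_{t_i}$. These last terms do
  not raise the degree. So for a homogeneous $u\in W_1^{\otimes M}$ and
  $m>0$, the class of $L_{-m}^{(i)}u$ is a derivative of the class of
  $u$, modulo classes of vectors of degree at most $\deg u$. The lemma
  follows by induction on the degree.
\end{proof}

\section{Brauer diagrams and harmonic tensors}\label{s:brauer}

In this section we construct the sections which will be used to bound
the rank of $\CC_k$ from below. We also compute the spectrum which will
bound it from above.

\subsection{Harmonic idempotents}

A morphism $[a]\to[b]$ of the Brauer category is a linear combination
of perfect matchings of $[a]\sqcup[b]$. Morphisms are composed by
concatenation, each closed loop being replaced by a parameter $\delta$.
When $\delta$ is a large positive integer, they act faithfully on the
tensor powers of the orthogonal space $U=\C^\delta$. An identity
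between morphisms with coefficients rational in $\delta$ can therefore
be checked on tensors. It then holds at $\delta=2-\ell$, provided that
the coefficients have no pole there. Put $\gamma=\delta/2-1$. At
$\delta=2-\ell$ we have $\gamma=-\ell/2\notin\Z$.

Let $p_a:[a]\to[a]$ be the orthogonal projection onto the space $H_a$
of symmetric traceless tensors. On homogeneous polynomials of degree
$a$ in $u\in U$ it is
\[
  \sum_{j\geq0}\frac{(-1)^j(u\cdot u)^j\Delta_u^j}
  {4^j\,j!\,(\gamma+a-1)\cdots(\gamma+a-j)},
\]
where $\Delta_u$ is the Laplacian. So $p_a$ has no pole at
$\delta=2-\ell$. It absorbs permutations and is killed by contractions.
Hence for $f:[a]\to[b]$ we have
\begin{equation}\label{e:schur}
  f p_a=0\ \text{ if }b<a,\qquad fp_a\in\C\,p_a\ \text{ if }b=a .
\end{equation}

Let $(a,b,c)$ be classical, and put $d=(a+b-c)/2$ and $\sigma=d+c$. Let
$v:[c]\to[a]\sqcup[b]$ be a diagram with $c$ through strands and $d$
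arcs joining $[a]$ to $[b]$, and let $v^*$ be its reflection. Put
$\iota=(p_a\otimes p_b)\,v\,p_c$. By \eqref{e:schur},
$v^*\iota=\theta(a,b,c)\,p_c$ for a scalar $\theta(a,b,c)$. Neither
$\iota$ nor $v^*\iota$ depends on which diagrams of this shape are used
for $v$ and $v^*$.

\begin{lemma}\label{l:theta}
  We have
  \[
    \theta(a,b,c)=\prod_{t=0}^{d-1}
    \frac{(d-t)(\gamma+d-t-1)(\gamma+\sigma-t)(2\gamma+\sigma-t-1)}
    {(a-t)(b-t)(\gamma+a-t-1)(\gamma+b-t-1)} .
  \]
  At $\delta=2-\ell$ this is nonzero for admissible triples, and
  $\theta(\ell+1,\ell+1,0)=0$.
\end{lemma}

\begin{proof}
  Let $\delta$ be a large integer. A harmonic polynomial is determined
  by its restriction to the null cone. On polynomials of degree $a$
  consider the vector valued operator of \cite{BT},
  \[
    \mathsf D_u=(\gamma+a-1)\,\partial_u-\tfrac12\,u\,\Delta_u .
  \]
  It takes multiples of $u\cdot u$ to multiples of $u\cdot u$, and on
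  harmonic polynomials it is $(\gamma+a-1)\partial_u$. So contracting
  one index of $H_a$ with one index of $H_b$ is given, on the product
  of the null cones, by
  \[
    \frac{\mathsf D_u\cdot\mathsf D_{u'}}{ab(\gamma+a-1)(\gamma+b-1)} .
  \]

  The tensors $w^{\otimes c}$, with $w$ null, span $H_c$. Put $i=a-d$
  and $j=b-d$, and write $\alpha=u\cdot w$, $\alpha'=u'\cdot w$ and
  $q=u\cdot u'$. On the null cones $\iota(w^{\otimes c})$ restricts to
  $f_d=q^d\alpha^i\alpha'^j$. Modulo $u\cdot u$,
  \[
    \mathsf D_{u'}f_d=(\gamma+b-1)(dP_1+jP_2)-dj\,P_3,
  \]
  where $P_1=u\,f_{d-1}$, $P_2=w\,q^d\alpha^i\alpha'^{j-1}$ and
  $P_3=u'q^{d-1}\alpha^{i+1}\alpha'^{j-1}$. On the null cones,
  $\mathsf D_u\cdot P_1$, $\mathsf D_u\cdot P_2$ and
  $\mathsf D_u\cdot P_3$ are $f_{d-1}$ times
  \[
    (\gamma+a)(2\gamma+a-1),\qquad d(\gamma+d-1),\qquad (i+1)(\gamma+i)
  \]
  respectively. Put $x=\gamma+d-1$, $A=\gamma+a$ and $B=2\gamma+a-1$.
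  Then $\mathsf D_u\cdot\mathsf D_{u'}f_d$ is $f_{d-1}$ times
  \[
    d\bigl((x+j)(AB+jx)-j(A-x)(B-x)\bigr)=d\,x\,(A+j)(B+j).
  \]
  Since $A+j=\gamma+\sigma$ and $B+j=2\gamma+\sigma-1$, this gives the
  factor with $t=0$. The formula follows by induction on $d$. At
  $\delta=2-\ell$ the only factors which can vanish are
  $2\gamma+\sigma-t-1=\sigma-t-1-\ell$.
\end{proof}

\subsection{The module of matchings}

From now on $\delta=2-\ell=3-2k$. Let
$\mathsf B=\operatorname{Hom}(\emptyset,[M])=\C[\Pi]$, with the
symmetric form $\langle\pi,\pi'\rangle=\delta^{c(\pi,\pi')}$. Let
$\rad$ be the radical of this form, and let
\[
  G:\mathsf B\to\C[\Pi],\qquad
  G(T)=\sum_{\pi\in\Pi}\langle T,\pi\rangle\,\pi
\]
be the Gram operator. Its image is denoted by $A_k$.

\begin{lemma}\label{l:gram}
  $A_k\subset A_{k+1}$.
\end{lemma}

\begin{proof}
  As a representation of the symmetric group, $\C[\Pi]$ is the direct
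  sum of the Specht modules $S^{2\nu}$ over the partitions $\nu$ of
  $M/2$. The operator $G$ acts on $S^{2\nu}$ by
  $\prod_{(i,j)\in\nu}(\delta+2j-i-1)$, where $i$ is the row and $j$
  the column of a box \cite{HW,ZJ}. For $\delta=3-2k$ this vanishes
  exactly when $\nu$ contains the box $(2,k)$. Hence
  $A_k=\bigoplus_{\nu_2<k}S^{2\nu}$.
\end{proof}

Let $s_{ij}$ be the transposition of $i$ and $j$, and let $e_{ij}$ be
the diagram which contracts these two strands and inserts an arc. Both
are self-adjoint for the form on $\mathsf B$. Let $e^t_{ij}$ be the
transpose of $e_{ij}$ in the basis $\Pi$. Explicitly,
\begin{equation}\label{e:et}
  e^t_{ij}\pi=\begin{cases}
    \delta\pi+\sum_{b\neq i,j}s_{ib}\pi&\text{if }\{i,j\}\in\pi,\\
    0&\text{otherwise.}\end{cases}
\end{equation}
Put $B_{ij}=s_{ij}-e_{ij}$ and $b_{ij}=s_{ij}-e^t_{ij}$, so that
$GB_{ij}=b_{ij}G$. For $I\subset[M]$ let $B_I$ and $b_I$ be the sums of
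these operators over the pairs contained in $I$.

On tensors, $B_{ij}$ is the Casimir tensor of $\mathfrak{so}(U)$ acting
on the factors $i$ and $j$. This has three consequences. First, the
$B_{ij}$, and hence the $b_{ij}$, satisfy the infinitesimal braid
relations. Second, $B_I-B_{[M]\setminus I}$ is a scalar on $\mathsf B$,
and likewise for $b$. Third, the Casimir element acts on $H_\mu$ by
$\mu(\mu+\delta-2)$, so for any $g:[\mu]\to I$ with $g=gp_\mu$,
\begin{equation}\label{e:casimir}
  B_I\,g=\tfrac12\bigl(\mu(\mu+\delta-2)-|I|(\delta-1)\bigr)g
  =r\,(h_\mu-|I|h_1)\,g .
\end{equation}

\begin{lemma}\label{l:spectrum}
  Let $X_i=\sum_{j<i}B_{ji}$, and let $(x_2,\dots,x_{M-1})$ be a joint
  eigenvalue of the $X_i$ on $\mathsf B/\rad$. Then there is a sequence
  $\mu_1=1,\mu_2,\dots,\mu_m$ in $[0,\ell]$, with steps $\pm1$ and step
  values $x_2,\dots,x_m$, such that either $m=M-1$ or $x_{m+1}=-1$.
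\end{lemma}

\begin{proof}
  For $\mu\geq1$, the tensor product $H_\mu\otimes U$ is the sum of
  $H_{\mu+1}$, $H_{\mu-1}$ and the traceless tensors of shape
  $(\mu,1)$. The Casimir tensor acts on these by $\mu$, $2-\delta-\mu$
  and $-1$. Thus
  \[
    p_\mu\otimes1=p_{\mu+1}+\theta(\mu,1,\mu-1)^{-1}\iota\iota^*+p'
  \]
  is a sum of three idempotents. By Lemma \ref{l:theta} they have no
  pole at $\delta=2-\ell$ when $\mu\leq\ell$, and the eigenvalues are
  then $\mu$, $\ell-\mu$ and $-1$. For $\mu=0$ only the first term is
  present.

  Suppose that a vector of $\mathsf B$ is obtained by applying
  $g:[\mu]\to[i]$, with $g=gp_\mu$, on the first $i$ strands. The
  Casimir tensor commutes with $g\otimes1$. So the displayed
  decomposition writes the vector as a sum of three eigenvectors of
  $X_{i+1}$. The first two are again of the same form, with $i+1$ and
  $\mu\pm1$ in place of $i$ and $\mu$. We start with $i=\mu=1$ and
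  iterate, stopping whenever the eigenvalue $-1$ occurs.

  It remains to see that a vector which factors through $p_{\ell+1}$
  lies in $\rad$. Its pairing with a matching is the trace of
  $fp_{\ell+1}$ for some $f$. By \eqref{e:schur} this is a multiple of
  the trace of $p_{\ell+1}$, which is $\theta(\ell+1,\ell+1,0)=0$.
\end{proof}

\subsection{Spin networks}

Let $\mu$ be an admissible labelling of a tree $\tau$. Replace each
edge $e$ by $\mu_e$ parallel strands carrying the idempotent
$p_{\mu_e}$. At each vertex join the strands of the three edges as in
the diagram $v$ above. This defines a spin network $T_\mu\in\mathsf B$.
By \eqref{e:casimir},
\begin{equation}\label{e:eigen}
  B_{I_e}T_\mu=r\,(h_{\mu_e}-|I_e|h_1)\,T_\mu
  \quad\text{for every edge }e.
\end{equation}

A matching $\pi$ also defines a labelling $j(\pi)$ of $\tau$: we let
$j_e(\pi)$ be the number of arcs with exactly one end in $I_e$. This
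labelling is classical, and every classical labelling arises in this
way.

\begin{lemma}\label{l:triangular}
  We have $\langle T_\mu,\pi\rangle=0$ unless $j_e(\pi)\geq\mu_e$ for
  all $e$. For $j(\pi)=\mu$, the pairing is a nonzero number which does
  not depend on $\pi$.
\end{lemma}

\begin{proof}
  The part of $T_\mu$ below $e$ is a morphism $g_e:[\mu_e]\to I_e$ with
  $g_e=g_ep_{\mu_e}$. The arcs of $\pi$ inside $I_e$ give a morphism
  $\pi_e:I_e\to[j_e(\pi)]$. The first assertion follows by applying
  \eqref{e:schur} to $\pi_eg_e$. If $j(\pi)=\mu$, induction from the
  leaves shows that $\pi_eg_e$ is $p_{\mu_e}$ times the product of the
  numbers $\theta$ at the vertices below $e$. Closing up the strand at
  the root, we find that $\langle T_\mu,\pi\rangle$ is $\delta$ times
  the product of these numbers over all vertices. This is nonzero by
  Lemma \ref{l:theta}.
\end{proof}

\section{A bundle of logarithmic forms and its flat subbundles}
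\label{s:bundle}

We now study the sheaves $\CC_k\subset\EE$ of Theorem \ref{t:model}. We
extend $\pi\mapsto\varphi_\pi$ to a linear map $\varphi$, so that
$\CC_k$ is the subsheaf generated by $\varphi(A_k)$.

\subsection{The connection}

Let $\Inv$ be the space of polynomials in $y_1,\dots,y_{M-1}$ which
have degree at most one in each variable, are invariant under
translation, and are homogeneous of degree $M/2-1$. This is the
multiplicity space of $\C^2$ in the $\mathfrak{sl}_2$-module
$(\C^2)^{\otimes(M-1)}$. Its dimension is the number of classical
labellings of any tree. Let $\Omega_{ij}+\frac12$ be the operator which
exchanges $y_i$ and $y_j$. The KZ connection on
$\Inv\otimes\OO_{Y^\circ}$ is
\[
  \nabla^{\rm KZ}=d-\frac1\kappa\sum_{i<j<M}\Omega_{ij}\dlog z_{ij}.
\]

\begin{proposition}\label{p:flat}
  The map $\varphi:\C[\Pi]\otimes\OO_{Y^\circ}\to
  \Inv\otimes\OO_{Y^\circ}$ is horizontal for $\nabla^{\rm KZ}$ on the
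  target and
  \begin{equation}\label{e:nabla}
    \nabla=d-\frac1r\sum_{i<j<M}b_{ij}\dlog z_{ij}
  \end{equation}
  on the source.
\end{proposition}

\begin{proof}
  First let all $M$ points be finite, and include in \eqref{e:phi} the
  factor of the arc through $M$. Fix $i$ and let $\{i,a\}\in\pi$. For
  any other arc $\{j,b\}$ of $\pi$ we have
  \[
    \frac{\Omega_{ij}\varphi_\pi}{z_{ij}}+
    \frac{\Omega_{ib}\varphi_\pi}{z_{ib}}
    =\frac12\Bigl(\frac1{z_{ij}}-\frac1{z_{ia}}\Bigr)\varphi_{s_{ij}\pi}
    +\frac12\Bigl(\frac1{z_{ib}}-\frac1{z_{ia}}\Bigr)\varphi_{s_{ib}\pi}.
  \]
  Indeed, by the relation $y_{ia}y_{jb}=y_{ij}y_{ab}+y_{ib}y_{ja}$,
  both sides equal
  \[
    \frac{y_{ib}y_{ja}-y_{ij}y_{ab}}{2\,z_{ia}z_{ij}z_{ib}}
  \]
  times the factors of the remaining arcs. Also
  $\Omega_{ia}\varphi_\pi=-\frac32\varphi_\pi$ and
  $\partial_i\varphi_\pi=-\varphi_\pi/z_{ia}$. Summing over the arcs,
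  \[
    \Bigl(\kappa\partial_i-\sum_{j\neq i}\frac{\Omega_{ij}}{z_{ij}}\Bigr)
    \varphi_\pi
    =\frac1{z_{ia}}\Bigl(\bigl(\tfrac32-\kappa\bigr)\varphi_\pi
    +\frac12\sum_{j\neq i,a}\varphi_{s_{ij}\pi}\Bigr)
    -\frac12\sum_{j\neq i,a}\frac{\varphi_{s_{ij}\pi}}{z_{ij}} .
  \]
  Since $\frac32-\kappa=\frac12(\delta-1)$, formula \eqref{e:et} shows
  that the right side is
  $-\frac12\sum_{j\neq i}\varphi(b_{ij}\pi)/z_{ij}$.

  Now take $i<M$ and let $y_M=z_M$ tend to infinity. The factor of the
  arc through $M$ tends to $1$, and the terms with denominator $z_{iM}$
  tend to $0$. Dividing by $\kappa$ gives the proposition.
\end{proof}

The connection \eqref{e:nabla} is logarithmic, with residue $-b_I/r$
along $\Delta_I$. The sheaf of relations defining $\EE$ is saturated,
so the proposition shows that it is preserved by $\nabla$. The subspace
$A_k$ is preserved by the $b_{ij}$. Hence $\EE$, $\CC_k$ and
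$\EE/\CC_k$ all inherit logarithmic connections. The connection on
$\EE$ depends on $k$, although $\EE$ does not.

\subsection{An upper bound for the rank}

\begin{lemma}\label{l:upper}
  The rank of $\CC_k$ is at most $N$. More precisely, each joint
  eigenvalue of the $m_i$ on the flat sections of $\CC_k$ has
  multiplicity one and is of the form
  $(\exp(2\pi\sqrt{-1}\,x_i/r))_i$, where the $x_i$ are the step values
  of an admissible path.
\end{lemma}

\begin{proof}
  On $Y^\circ$, the flat bundle $\CC_k$ is a subbundle of
  $\Inv\otimes\OO$. It is also a quotient of
  $(\mathsf B/\rad)\otimes\OO$, with the connection defined by the
  $B_{ij}/r$. We compare the two spectra using Section \ref{s:paths}.

  By the Clebsch--Gordan rule, $\Inv$ has a basis indexed by all paths.
  On it, $\kappa^{-1}\sum_{j<i}\Omega_{ji}$ acts by $\mu_{i-1}/r$ at an
  upward step and by $-(\mu_{i-1}+2)/r$ at a downward step. Modulo $\Z$
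  these are the step values divided by $r$.

  So a joint eigenvalue on $\CC_k$ comes from a path. It also comes
  from a sequence $\mu_1,\dots,\mu_m$ as in Lemma \ref{l:spectrum}. By
  \eqref{e:nonres} and induction, the path begins with
  $\mu_1,\dots,\mu_m$. If $m<M-1$, its next step value would be
  congruent to $-1$, which \eqref{e:nonres} excludes. The path is
  therefore admissible. No other path has the same step values modulo
  $r$, so the multiplicity is one.
\end{proof}

\subsection{Generation at the boundary}

\begin{proposition}\label{p:subbundle}
  The sheaf $\EE$ is locally free, and $\CC_k$ is a subbundle of rank
  $N$. Near $x_\tau$, the sections $\varphi(GT_\mu)$, for $\mu$ an
  admissible labelling of $\tau$, form a frame of $\CC_k$.
\end{proposition}

\begin{proof}
  For a vertex $v$ of $\tau$ with $\zeta_v=z_{ab}$, put
  $w_v=y_{ab}/z_{ab}$. Over $Y^\circ$ the $w_v$ form a basis of the
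  translation invariant linear forms in $y$. Let $v$ be the lowest
  vertex above $i$ and $j$. By \eqref{e:zeta}, $y_{ij}/z_{ij}$ is a
  linear form in the $w_u$ whose coefficients are regular at $x_\tau$,
  and its value at $x_\tau$ is $w_v$.

  Near $x_\tau$, the sheaf $\EE$ is therefore the image of a map from
  $\C[\Pi]\otimes\OO$ to the trivial bundle of polynomials of degree
  $M/2-1$ in the $w_v$. At $x_\tau$ this map sends $\pi$ to a monomial
  $w^{j(\pi)}$. The exponent of $w_v$ in it is $(a+b-c)/2$, where $a$
  and $b$ are the labels of $j(\pi)$ below $v$ and $c$ is the label
  above. Distinct labellings give distinct monomials. Hence the rank at
  $x_\tau$ is $\dim\Inv$, which is an upper bound for the generic rank.
  The map thus has constant rank near $x_\tau$. So $\EE$ is locally
  free there, and these monomials form a basis of its fibre.

  By Lemma \ref{l:triangular}, the value of $\varphi(GT_\mu)$ at
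  $x_\tau$ is a nonzero multiple of $w^\mu$ plus a combination of
  monomials $w^j$ with $j\geq\mu$ and $j\neq\mu$. These $N$ values are
  linearly independent. By Lemma \ref{l:upper}, the map
  $A_k\otimes\OO\to\EE$ has constant rank $N$ near $x_\tau$. Its
  cokernel $\EE/\CC_k$ is therefore locally free there. We conclude by
  applying Lemma \ref{l:free} to $\EE$ and to $\EE/\CC_k$.
\end{proof}

\section{Comparison with Virasoro conformal blocks}\label{s:compare}

Evaluation at $y=z$ sends every $\varphi_\pi$ to $1$, so it defines a
regular map $\ev:\EE\to\OO$. We show in this section that the pair
$(\CC_k,\ev)$ is isomorphic to the pair $(\V^*_k(\vec1),s)$.

\subsection{From the KZ equations to the BPZ equations}

\begin{lemma}\label{l:reduction}
  Let $\Psi(y,z)$ be a flat section of $\nabla^{\rm KZ}$. Then
  $F(z)=\Psi(z,z)$ satisfies \eqref{e:BPZ}. If $F=0$, then $\Psi=0$.
\end{lemma}

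\begin{proof}
  Write $D_i=\partial/\partial y_i$. On polynomials of degree at most
  one in each variable,
  $\Omega_{ij}=\frac12-y_{ij}(D_i-D_j)-y_{ij}^2D_iD_j$. Put
  $g=\prod_{i<j}z_{ij}^{1/r}$ and $\Psi=g\Phi$. Then
  \[
    \kappa\,\partial_i\Phi=-\sum_{j\neq i}
    \frac{y_{ij}(D_i-D_j)+y_{ij}^2D_iD_j}{z_{ij}}\,\Phi .
  \]
  Substitute $y=z+\xi$, so that
  \[
    y_{ij}/z_{ij}=1+\xi_{ij}/z_{ij},\qquad
    y_{ij}^2/z_{ij}=y_{ij}+\xi_{ij}+\xi_{ij}^2/z_{ij}.
  \]
  Let $E=\sum_j\xi_jD_j$. Translation invariance and homogeneity in $y$
  give
  \begin{gather*}
    \sum_j(D_i-D_j)\Phi=(M-1)D_i\Phi,\qquad
    \sum_jy_{ij}D_iD_j\Phi=-(M/2-2)D_i\Phi,\\
    \sum_j\xi_{ij}D_iD_j\Phi=-ED_i\Phi .
  \end{gather*}
  Let $\Phi_m(\xi,z)$ be the part of $\Phi$ of degree $m$ in $\xi$.
  The derivative in $z_i$ at fixed $\xi$ is $\partial_i+D_i$. Writing
  $\partial_i$ for this derivative from now on, we obtain
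  \begin{equation}\label{e:recursion}
    \kappa\,\partial_i\Phi_m=c_m\,D_i\Phi_{m+1}
    -\sum_{j\neq i}\frac{\xi_{ij}(D_i-D_j)+\xi_{ij}^2D_iD_j}{z_{ij}}\,
    \Phi_m ,
  \end{equation}
  where $c_m=\kappa-M/2-1+m$. Since $\kappa\notin\Z$, no $c_m$ is zero.
  So $\Phi_0=F/g$ determines all the $\Phi_m$. This proves the second
  assertion.

  For $m=0$, \eqref{e:recursion} reads
  $\kappa\partial_i\Phi_0=c_0D_i\Phi_1$. Now apply $D_i$ to the
  equation for $m=1$. Since $D_i^2\Phi_2=0$, we get
  \[
    \kappa\,\partial_i^2\Phi_0=\sum_{j\neq i}
    \frac{(\partial_j-\partial_i)\Phi_0}{z_{ij}} .
  \]
  We have $2\kappa\,\partial_i\log g=\sum_{j\neq i}1/z_{ij}$. Moreover
  $g$ itself satisfies \eqref{e:BPZ}, by the equality
  $h_1=3/(2r)-1/2$ and the identity
  $1/(z_{ij}z_{jl})+1/(z_{il}z_{lj})=1/(z_{ij}z_{il})$. The displayed
  equation is therefore equivalent to \eqref{e:BPZ} for $F=g\Phi_0$.
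\end{proof}

\subsection{Uniqueness of solutions}

Normalise $z_1=0$ and put $t_i=z_i/z_{i+1}$ for $2\leq i\leq M-2$.
These are the local coordinates at the point of $\Mb$ given by the comb.

\begin{lemma}\label{l:unique}
  Let $x_2,\dots,x_{M-1}$ be the step values of an admissible path. Up
  to a scalar, \eqref{e:BPZ} has at most one translation invariant
  solution of the form
  \[
    F=z_{M-1}^m\,f(t_2,\dots,t_{M-2})\prod_{i=2}^{M-1}z_i^{x_i/r},
  \]
  where $m\in\Z$ and $f$ is a Laurent series with poles of finite
  order.
\end{lemma}

\begin{proof}
  Put $\vartheta_j=z_j\partial_j$. Eliminate $\partial_1$ by
  translation invariance, and multiply the $i$th equation by $z_i^2$.
  For $i\geq2$ it becomes
  \[
    \bigl(\kappa\,\vartheta_i(\vartheta_i-1)+\vartheta_i\bigr)F
    =\sum_{j\neq1,i}\frac{z_i}{z_{ij}}\,\vartheta_jF
    +h_1\sum_{j\neq i}\frac{z_i^2}{z_{ij}^2}\,F .
  \]
  The function $z_i/z_{ij}$ is a power series in the $t$'s, with
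  constant term $1$ if $j<i$ and $0$ if $j>i$. Let
  $\prod z_i^{\alpha_i}$ be the monomial of a nonzero solution $F$ for
  which $(\alpha_2,\dots,\alpha_{M-1})$ is lexicographically smallest.
  Then
  \[
    \kappa\,\alpha_i(\alpha_i-1)+\alpha_i
    =(i-1)h_1+\alpha_2+\dots+\alpha_{i-1}.
  \]
  Suppose that $\alpha_j=x_j/r$ for $j<i$. The right side is then
  $h_{\mu_{i-1}}$, and the roots of this quadratic equation are
  $\mu_{i-1}/r$ and $(\ell-\mu_{i-1})/r$. By \eqref{e:nonres}, only
  $x_i/r$ lies in the class of $\alpha_i$ modulo $\Z$.

  By induction, every nonzero solution has the same smallest monomial,
  and hence the same $m$. A linear combination of two solutions in
  which this monomial cancels must be zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:model}}\label{s:proofmodel}

By Proposition \ref{p:subbundle} and Lemma \ref{l:gram}, it remains to
prove that $\CC_k\simeq\V_k^*(\vec1)$.

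For each admissible path, each of the two bundles has one line of flat
sections on which $m_i$ acts by $\exp(2\pi\sqrt{-1}\,x_i/r)$, and these
lines span all flat sections. For $\CC_k$ this follows from Lemma
\ref{l:upper}, since the rank is $N$. For $\V_k^*(\vec1)$ it follows
from (V1)--(V3) and \eqref{e:nonres}.

Apply $\ev$, respectively $s$, to a generator of such a line. The
resulting function is nonzero, by Lemma \ref{l:reduction}, respectively
Lemma \ref{l:cyclic}. It is homogeneous and satisfies \eqref{e:BPZ}. As
the connections are logarithmic, it has the form considered in Lemma
\ref{l:unique}. The two functions are therefore proportional. Thus
$\ev$ and $s$ identify the two local systems with the same local system
of functions on $Y^\circ$. We obtain a horizontal isomorphism
\[
  \rho:p^*\CC_k|_{Y^\circ}\longrightarrow p^*\V_k^*(\vec1)|_{Y^\circ}
\]
such that, for any local section $u$ and vector fields
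$\xi_1,\dots,\xi_m$,
\begin{equation}\label{e:jets}
  \langle\rho(u),\nabla_{\xi_1}\cdots\nabla_{\xi_m}s\rangle
  =\langle u,\nabla_{\xi_1}\cdots\nabla_{\xi_m}\ev\rangle .
\end{equation}

If $u$ is regular at the boundary and the $\xi_i$ are logarithmic, the
right side of \eqref{e:jets} is regular. By Lemma \ref{l:cyclic}, the
map $\rho$ is therefore algebraic and regular in codimension one. Hence
it extends to $Y$. Equation \eqref{e:jets} also shows that $\rho$ is
$\mathbb G_m$-invariant, so it descends to $\Mb$.

Since $\det\rho$ is horizontal, its order of vanishing along $\Delta_I$
is, up to sign, the difference of the traces of the two residues. These
traces are constant on $\Delta_I$. We compute them at a point
$x_\tau\in\Delta_I$, where $I=I_e$. By Proposition \ref{p:subbundle}
and \eqref{e:eigen}, the trace on $\CC_k$ is
\[
  -\sum_\mu(h_{\mu_e}-|I|h_1),
\]
the sum being over the admissible labellings of $\tau$. By (V1) and
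(V2), the trace on $\V_k^*(\vec1)$ is the same. So $\det\rho$ has no
zeros, and $\rho$ is a horizontal isomorphism on all of $\Mb$. \qed

\section{Arbitrary weights}\label{s:general}

We deduce Theorems \ref{t:gg} and \ref{t:nested} by restricting the
bundles $\CC_k$ to a boundary stratum.

\subsection{Proof of Theorem \ref{t:gg}}

Replacing $\lambda_1$ by $\ell-\lambda_1$ if necessary, we may assume
that $M=\sum\lambda_i$ is even. After forgetting points of weight $0$,
either $n=3$ and there is nothing to prove, or $n\geq4$ and all
$\lambda_i\geq1$.

In the second case write $[M]=I_1\sqcup\dots\sqcup I_n$ with
$|I_i|=\lambda_i$. At the $i$th marked point attach a fixed maximally
degenerate curve carrying the points of $I_i$. If $\lambda_i=1$, simply
relabel the point. This identifies $\Mb_{0,n}$ with a closed stratum
$Z\subset\Mb_{0,M}$.

By (V1), $\V^*_k(\vec1)|_Z$ is a direct sum of copies of bundles
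$\V_k^*(\mu_1,\dots,\mu_n)$, where $\mu_i\leq\lambda_i$ and
$\mu_i\equiv\lambda_i\bmod2$. The bundle $\V_k^*(\vl)$ occurs exactly
once. By Theorem \ref{t:model}, it is a direct summand of the globally
generated bundle $\CC_k|_Z$, so it is globally generated. \qed

\subsection{Proof of Theorem \ref{t:nested}}

We may again forget the points of weight $0$. For $n=3$ the assertion
is that a triple which is admissible for $k$ is admissible for $k+1$.
So assume that $n\geq4$ and all $\lambda_i\geq1$, and let $Z$ be as
above. Let $\TT_k\subset\CC_k|_Z$ be the summand corresponding to
$\V^*_k(\vl)$, and define $\TT_{k+1}$ in the same way. Both are
subbundles of $\EE|_Z$. We claim that $\TT_k\subset\TT_{k+1}$.

Let $\lambda_i\geq2$. The operator $b_{I_i}$ acts on $\EE|_Z$, since it
is $-r$ times the residue along the divisor which cuts off $I_i$. (If
$M\in I_i$, this holds up to an additive scalar, as
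$b_{I_i}-b_{[M]\setminus I_i}$ is a scalar.) The isomorphism $\rho$ is
horizontal. So by (V2), $b_{I_i}$ acts on the summands of $\CC_k|_Z$
with weight $\mu_i$ at the $i$th point by
$r(h_{\mu_i}-\lambda_ih_1)$. These numbers are distinct for distinct
$\mu_i$, and for $\mu_i=\lambda_i$ the value is $\binom{\lambda_i}{2}$.
Hence $\TT_k$ is the joint eigenspace in $\CC_k|_Z$ on which each
$b_{I_i}$ acts by $\binom{\lambda_i}{2}$. The same description holds
for $k+1$, with the operators $b_{I_i}$ formed for $k+1$.

Choose a tree $\tau$ with $x_\tau\in Z$. By Proposition
\ref{p:subbundle} and \eqref{e:eigen}, near $x_\tau$ the bundle $\TT_k$
is generated by the sections $\varphi(GT_\mu)$, where $\mu$ has the
label $\lambda_i$ on the edge cutting off $I_i$ for every $i$. Such a
spin network is fixed by the idempotent $p_{\lambda_i}$ acting on the
strands $I_i$. Therefore $a=GT_\mu$ is invariant under permutations of
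$I_i$, and involves no matching with an arc inside $I_i$. By
\eqref{e:et}, it follows that
\[
  b_{I_i}\,a=\binom{\lambda_i}{2}\,a
  \quad\text{for every value of the loop parameter.}
\]
Moreover $a\in A_k\subset A_{k+1}$ by Lemma \ref{l:gram}. So
$\varphi(a)|_Z$ is a section of $\TT_{k+1}$.

This proves that $\TT_k\subset\TT_{k+1}$ on a nonempty open subset of
$Z$. Both are subbundles of $\EE|_Z$, so the inclusion holds on all of
$Z$ and the quotient is locally free. The quotient is globally
generated by Theorem \ref{t:gg}, and its determinant has class
$D_{k+1}(\vl)-D_k(\vl)$. \qed

\section{Examples and problems}\label{s:examples}

\begin{example}
  For $M=4$ the three sections $\varphi_\pi$ are the forms
  $\dlog z_{12}$, $\dlog z_{13}$ and $\dlog z_{23}$. They generate
  $\EE\simeq\OO\oplus\OO(1)$ on $\Mb_{0,4}\simeq\mathbb P^1$. The Gram
  operator is invertible for all $k\geq2$, so
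  $\V_k^*(1,1,1,1)\simeq\EE$. This has rank $2$ and degree $1$, in
  agreement with Choi's formula.
\end{example}

\begin{example}\label{e:eight}
  Let $M=8$. The bundle $\CC_2$ has rank $13$, while $\CC_3=\EE$ has
  rank $14$. Their quotient is a line bundle, generated by the
  fourteen dimensional space $A_3/A_2=S^{(4,4)}$. By factorisation and
  Choi's formula on $\Mb_{0,4}$, its degrees on the one dimensional
  strata of types
  \[
    (2,2,2,2),\quad(1,2,2,3),\quad(1,1,3,3),\quad(1,1,2,4),\quad(1,1,1,5)
  \]
  are $2,1,1,0,0$. It thus lies on the boundary of the nef cone. These
  are also the degrees of the pullback of the standard polarisation of
  $(\mathbb P^1)^8/\!/\mathrm{SL}_2$.
\end{example}

\begin{remark}\label{r:odd}
  When $\sum\lambda_i$ is odd, Choi proved that the opposite difference
  $D_k(\vl)-D_{k+1}(\vl)$ is F-nef in a restricted range, namely for
  $n\geq5$, $1\leq\lambda_i\leq k-1$ and $\sum\lambda_i\leq2k+3$
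  \cite[Theorem 1.3(2)]{Choi}. If $\sum\lambda_i\leq2k+1$, then
  $D_{k+1}(\vl)=0$ by the same theorem, so this difference is base
  point free by Theorem \ref{t:gg}. We do not treat the remaining value
  $\sum\lambda_i=2k+3$.
\end{remark}

The sections constructed here exist only in genus zero. In higher genus
our results give nefness, but not more.

\begin{problem}
  Are the conformal block divisors of $\Vir_{2k+1,2}$ semiample on
  $\Mb_{g,n}$ for all $g$ and $k$?
\end{problem}

\begin{thebibliography}{FGPP}

\bibitem[BT]{BT} V.~Bargmann and I.~T.~Todorov, \emph{Spaces of analytic
    functions on a complex cone as carriers for the symmetric tensor
    representations of $SO(n)$}, J. Math. Phys. \textbf{18} (1977).

\bibitem[BPZ]{BPZ} A.~A.~Belavin, A.~M.~Polyakov and
  A.~B.~Zamolodchikov, \emph{Infinite conformal symmetry in
    two-dimensional quantum field theory}, Nuclear Phys. B
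  \textbf{241} (1984).

\bibitem[BFM]{BFM} P.~Belkale, N.~Fakhruddin and S.~Mukhopadhyay,
  \emph{Motivic factorisation of KZ local systems and deformations of
    representation and fusion rings}, arXiv preprint, 2023.

\bibitem[CL]{CL} A.~Chakravarty and J.~Liu, \emph{Global generation of
    coinvariant vector bundles on $\overline{\mathrm M}_{0,n}$},
  arXiv:2611.17734.

\bibitem[Ch]{Choi} D.~Choi, \emph{Conformal block divisors for discrete
    series Virasoro VOA $\mathrm{Vir}_{2k+1,2}$}, arXiv:2502.21270.

\bibitem[CGK]{CGK} T.~Creutzig, N.~Garner and H.~Kim, \emph{Mirror
    symmetry and level-rank duality for 3d $\mathcal N=4$ rank 0
    SCFTs}, arXiv preprint, 2024.

\bibitem[DG]{DG} C.~Damiolini and A.~Gibney, \emph{On global generation
    of vector bundles on the moduli space of curves from
    representations of vertex operator algebras}, Algebr. Geom.
  \textbf{10} (2023).

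\bibitem[DGT1]{DGT1} C.~Damiolini, A.~Gibney and N.~Tarasca,
  \emph{Conformal blocks from vertex algebras and their connections on
    $\overline{\mathcal M}_{g,n}$}, Geom. Topol. \textbf{25} (2021).

\bibitem[DGT2]{DGT2} C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{On
    factorization and vector bundles of conformal blocks from vertex
    algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[DGT3]{DGT3} C.~Damiolini, A.~Gibney and N.~Tarasca,
  \emph{Vertex algebras of CohFT-type}, in: Facets of algebraic
  geometry, Vol.~I, Cambridge Univ. Press, 2022.

\bibitem[Fa]{Fak} N.~Fakhruddin, \emph{Chern classes of conformal
    blocks}, in: Compact moduli spaces and vector bundles, Contemp.
  Math. \textbf{564}, Amer. Math. Soc., 2012.

\bibitem[FGK]{FGK} A.~E.~V.~Ferrari, N.~Garner and H.~Kim,
  \emph{Boundary vertex algebras for 3d $\mathcal N=4$ rank-0 SCFTs},
  SciPost Phys. \textbf{17} (2024).

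\bibitem[FGPP]{FGPP} P.~Furlan, A.~Ch.~Ganchev, R.~Paunov and
  V.~B.~Petkova, \emph{Solutions of the Knizhnik--Zamolodchikov
    equation with rational isospins and the reduction to the minimal
    models}, Nuclear Phys. B \textbf{394} (1993).

\bibitem[GKM]{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the
    ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc.
  \textbf{15} (2002).

\bibitem[HW]{HW} P.~Hanlon and D.~Wales, \emph{On the decomposition of
    Brauer's centralizer algebras}, J. Algebra \textbf{121} (1989).

\bibitem[NT]{NT} K.~Nagatomo and A.~Tsuchiya, \emph{Conformal field
    theories associated to regular chiral vertex operator algebras, I:
    Theories over the projective line}, Duke Math. J. \textbf{128}
  (2005).

\bibitem[NO]{NO} Y.~Nakayama and T.~Okazaki, \emph{Boundary dualities of
    symplectic Chern--Simons theories and minimal models},
  arXiv:2611.13484.

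\bibitem[Wa]{Wang} W.~Wang, \emph{Rationality of Virasoro vertex
    operator algebras}, Internat. Math. Res. Notices (1993).

\bibitem[ZJ]{ZJ} P.~Zinn-Justin, \emph{Jucys--Murphy elements and
    Weingarten matrices}, Lett. Math. Phys. \textbf{91} (2010).

\end{thebibliography}

\end{document}
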